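\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\proofof}[1]{\bigskip\noindent{\Large Proof of #1}\par\bigskip}

\begin{document}

\begin{center}
{\LARGE An Elementary Proof of the Central Limit Theorem}

\bigskip

{\LARGE for Linear Processes with Infinite Variance}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textit{MSC subject classification}: 60F05, 60G10, 60G50

Key words and phrases: linear process, domain of attraction, self-normalized
sum, infinite variance.

\bigskip

\textbf{Abstract}

\bigskip

Peligrad and Sang proved that centered i.i.d.\ innovations are in the domain of
attraction of the normal law exactly when all admissible linear processes built
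from them obey the central limit theorem, in either its normalized or its
self-normalized form. We give a short, self-contained proof. One Taylor
expansion yields both limit theorems. For the self-normalized converse, which
previously rested on the theorem of Gin\'{e}, G\"{o}tze and Mason, we use one
explicit linear process whose partial sums are symmetric whatever the law of
the innovations.

\section{Introduction and notations}

Let $\xi$ be a centered random variable, not almost surely zero, and let
$(\xi_j)_{j\in\mathbb{Z}}$ be independent copies of it. Real coefficients
$(a_j)$ define the linear process $X_k=\sum_j a_{k+j}\xi_j$, with partial sums
\begin{equation}
S_n=\sum_{k=1}^nX_k=\sum_jb_{nj}\xi_j,\qquad b_{nj}=a_{j+1}+\cdots+a_{j+n}.
\label{S}
\end{equation}
When $\E\xi^2<\infty$, the sums $S_n$ are asymptotically normal as soon as
$\sum_ja_j^2<\infty$ and $\sum_jb_{nj}^2\to\infty$ (Ibragimov and Linnik, 1971,
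Theorem 18.6.5). The main theorem of Peligrad and Sang (2011, Theorem 2.5)
replaces finite variance by the condition
\begin{equation}
H(x)=\E(\xi^2I(|\xi|\le x))\ \text{ varies slowly at }\infty, \label{DA}
\end{equation}
and shows that this condition is also necessary.

Their proof of sufficiency truncates and recenters the innovations, applies a
martingale central limit theorem, and controls the sum of squares by
Burkholder's inequality and a variance estimate. For necessity in the
self-normalized case they invoke Gin\'{e}, G\"{o}tze and Mason (1997), who
showed that $\sum_1^n\xi_j/(\sum_1^n\xi_j^2)^{1/2}$ can be asymptotically
standard normal only under (\ref{DA}). That theorem settled a conjecture of
Logan et al.\ (1973) and is the deepest ingredient of the argument.
Self-normalized triangular arrays are studied in general by Mason (2005) and by
Li et al.\ (2026).

The proof below needs none of these results. The only limit theorems it quotes
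are the three series theorem, the strong law of large numbers, L\'{e}vy's
continuity theorem and Slutsky's lemma.

The main simplification concerns necessity. What makes the theorem of Gin\'{e}
et al.\ difficult is that $\xi$ need not be symmetric. Here, however, we may
choose the coefficients, and we choose them so that the weights $b_{nj}$ occur
in pairs of opposite sign. Exchanging the two innovations of a pair reverses
their contribution to $S_n$ and leaves the self-normalizer unchanged. This
choice appears to be new. It gives access to two older ideas. One is averaging
over random signs (Efron, 1969), the basic tool in the symmetric case, for which
see Griffin and Mason (1991), where the converse is credited to Erickson, and
Egorov (1996). The other is the link between (\ref{DA}) and negligibility of the
largest summand (O'Brien, 1980).

Our proof of sufficiency is an economical arrangement of classical devices. The
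joint transform of a sum and its sum of squares appears in Logan et al.\ (1973).
Expanding characteristic functions is standard for linear processes; see for
instance Xu (2023) and the references there. The telescoping bound on the
largest weight follows Ibragimov and Linnik (1971) and Peligrad and Utev (1997).

The statements are in Section 2 and their proofs in Section 3. Two lemmas on
truncated moments are proved in the Appendix.

Sums with no indicated range run over $\mathbb{Z}$. We write $\Rightarrow$ for
convergence in distribution, which for a constant limit is convergence in
probability. We put
\[
G(x)=\Prob(|\xi|\ge x),\qquad B_n^2=\sum_jb_{nj}^2,\qquad
V_n^2=\sum_jb_{nj}^2\xi_j^2 .
\]

\textbf{Convention 1.} Since $H$ may vanish near the origin, we fix $x_0$ with
$H(x_0)>0$ and set $h(x)=H(x\vee x_0)$, a positive nondecreasing function.
Peligrad and Sang take $x_0=1+\inf\{x:H(x)>1\}$ and keep the letter $H$ for $h$.
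Any $x_0$ will do below, and the variance may be finite or infinite.

\textbf{Convention 2.} We write $q(c)=c^2h(1/|c|)$ and $q(0)=0$. Terms with a
zero weight, and ratios with a zero denominator, are read as $0$. Note that
\begin{equation}
h(0)c^2\le q(c)\le h(0)c^2+|c|\,\E|\xi|. \label{q}
\end{equation}

\section{Results}

We begin with general weights.

\begin{proposition}
\label{array}Assume (\ref{DA}). If $\sum_jq(c_j)<\infty$, then $\sum_jc_j\xi_j$
and $\sum_jc_j^2\xi_j^2$ converge almost surely. If an array $(c_{nj})$
satisfies
\begin{equation}
\sup_j|c_{nj}|\to0\quad\text{and}\quad\sum_jq(c_{nj})\to1, \label{gen}
\end{equation}
then $\sum_jc_{nj}\xi_j\Rightarrow N(0,1)$ and
$\sum_jc_{nj}^2\xi_j^2\Rightarrow1$.
\end{proposition}

Call the coefficients $(a_j)$ \emph{admissible} if $\sum_jq(a_j)<\infty$ and
$B_n\to\infty$, and define
\[
D_n=\inf\Big\{s\ge1:\sum_jq(b_{nj}/s)\le1\Big\}.
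\]

\begin{proposition}
\label{weights}If (\ref{DA}) holds and $(a_j)$ is admissible, then $D_n<\infty$
and the array $c_{nj}=b_{nj}/D_n$ satisfies (\ref{gen}).
\end{proposition}

These two propositions give the direct half of the main theorem.

\begin{theorem}[Peligrad and Sang]
\label{main}For centered, nondegenerate i.i.d.\ innovations, each of the
following statements implies the other two.\newline
(i) Condition (\ref{DA}) holds.\newline
(ii) $S_n/D_n\Rightarrow N(0,1)$ for every admissible $(a_j)$.\newline
(iii) $S_n/V_n\Rightarrow N(0,1)$ for every admissible $(a_j)$.
\end{theorem}

\begin{remark}
To deduce (i) from (iii) we use only the coefficients
\begin{equation}
a_j=A_{j-1}-A_j,\qquad A_j=(1+|j|)^{-1/3}. \label{test}
\end{equation}
Thus the equal-weight theorem of Gin\'{e} et al.\ is neither used nor reproved.
\end{remark}

The last statement plays no part in the proof of Theorem \ref{main}. Together
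with Proposition \ref{weights}, which involves only the law of $\xi$, it
recovers the martingale Theorems 2.1 and 2.3 of Peligrad and Sang. Their results
under mixing conditions are not treated here.

\begin{proposition}
\label{mart}Let the $\xi_j$ be martingale differences, each distributed as
$\xi$, and assume (\ref{DA}). If $\sup_j|c_{nj}|\to0$,
$\sup_n\sum_jq(c_{nj})<\infty$ and $\sum_jc_{nj}^2\xi_j^2\Rightarrow1$, then the
series $\sum_jc_{nj}\xi_j$ converge in $\mathbb{L}_1$ and
$\sum_jc_{nj}\xi_j\Rightarrow N(0,1)$.
\end{proposition}

\section{Proofs}

\proofof{Proposition \ref{array}}

Let $\sum_jq(c_j)<\infty$. Then $c_j\to0$ by (\ref{q}), and Lemma \ref{slow}(b)
gives $\sum_j\E(|c_j\xi|I(|c_j\xi|>1))<\infty$. As $\E\xi=0$, this series
dominates both $\sum_j\Prob(|c_j\xi|>1)$ and
$\sum_j|\E(c_j\xi I(|c_j\xi|\le1))|$. Also
$\E(c_j^2\xi^2I(|c_j\xi|\le1))\le q(c_j)$. Hence $\sum_jc_j\xi_j$ converges
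a.s.\ by the three series theorem, and $\sum_jc_j^2\xi_j^2$ converges a.s.\
because $\sum_j\E\min(c_j^2\xi^2,1)<\infty$.

Now fix $t\in\mathbb{R}$ and $\lambda\ge0$, and put $\theta=t^2/2+\lambda$. For
some $C=C(t,\lambda)$ and all real $u$,
\[
\big|e^{itu-\lambda u^2}-1-itu+\theta u^2I(|u|\le1)\big|\le C\min(|u|,|u|^3).
\]
This is Taylor's formula for $|u|\le1$ and the triangle inequality for $|u|>1$.
Take $u=c\xi$ and integrate. By $\E\xi=0$, Lemma \ref{slow}(b) and (\ref{q}),
\[
\E e^{itc\xi-\lambda c^2\xi^2}=1-\theta q(c)+o(q(c))
=e^{-\theta q(c)}+o(q(c))\quad\text{as }c\to0.
\]
For complex numbers of modulus at most one,
$|\prod u_j-\prod v_j|\le\sum|u_j-v_j|$. So independence and (\ref{gen}) give
\[
\E\exp\Big(it\sum_jc_{nj}\xi_j-\lambda\sum_jc_{nj}^2\xi_j^2\Big)
\to e^{-t^2/2-\lambda}.
\]
The case $\lambda=0$ is the central limit theorem. The cases $t=0$,
$\lambda=1,2$ show that $\exp(-\sum_jc_{nj}^2\xi_j^2)\to e^{-1}$ in
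$\mathbb{L}_2$, which gives the other limit. $\diamondsuit$

\proofof{Proposition \ref{weights}}

The function $F(s)=\sum_jb_{nj}^2h(s/|b_{nj}|)$ is nondecreasing, and
$D_n=\inf\{s\ge1:F(s)\le s^2\}$. Put
$d_j=n\max_{1\le k\le n}|a_{j+k}|\ge|b_{nj}|$. For $s\ge1$, Lemma \ref{slow}(a)
at $x=1/d_j$ and the inequality $q(nc)\le n^2q(c)$ give
\[
F(s)\le C\sqrt{s}\sum_jq(d_j)\le Cn^3\sqrt{s}\sum_jq(a_j).
\]
So $D_n<\infty$. Since $F\ge h(0)B_n^2$, we also have
$D_n^2\ge h(0)B_n^2\to\infty$.

If $s\ge1$ and $F(s)\le s^2$, then $F(D_n)\le F(s)\le s^2$. If $1\le s<D_n$,
then $F(D_n)\ge F(s)>s^2$. Once $D_n>1$, we can let $s$ approach $D_n$ in both
cases and obtain $F(D_n)=D_n^2$, that is, $\sum_jq(b_{nj}/D_n)=1$.

Finally, $\|a\|^2=\sum_ja_j^2$ is finite by (\ref{q}), and $B_n\le n\|a\|$. As
$b_{nj}-b_{n,j-1}=a_{j+n}-a_j$, telescoping and the Cauchy--Schwarz inequality
give
\[
b_{nk}^2=\sum_{j\le k}(a_{j+n}-a_j)(b_{nj}+b_{n,j-1})\le4\|a\|B_n .
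\]
Hence $\sup_kb_{nk}^2/D_n^2\le4\|a\|/(h(0)B_n)\to0$. $\diamondsuit$

\proofof{Theorem \ref{main}}

\textbf{(i) implies (ii) and (iii).} By Proposition \ref{array} the series $X_k$
converge a.s., and adding $n$ of them gives (\ref{S}). Propositions \ref{array}
and \ref{weights} yield $S_n/D_n\Rightarrow N(0,1)$ and $V_n/D_n\Rightarrow1$.
Hence also $S_n/V_n\Rightarrow N(0,1)$.

\medskip

\textbf{(ii) implies (i).} Take $a_0=1$ and $a_j=0$ otherwise. Then $S_n$ is a
sum of $n$ independent copies of $\xi$ and the implication is classical (Feller,
1966); we include a short argument. Here $D_n=\inf\{s\ge1:nh(s)\le s^2\}$ is
finite and tends to infinity, by (\ref{q}). By the continuity theorem,
$(\E e^{it\xi/D_n})^n\to e^{-t^2/2}$ uniformly on $[0,2]$. Taking continuous
logarithms gives $n(1-\E e^{it\xi/D_n})\to t^2/2$, uniformly there. Take real
parts and use $(1-\cos u)^2=2(1-\cos u)-\frac12(1-\cos2u)$ to get
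\[
n\,\E\int_0^1\big(1-\cos(t\xi/D_n)\big)^2dt\to0.
\]
For $|u|\ge1$ we have
$\int_0^1(1-\cos tu)^2dt\ge(1-u^{-1}\sin u)^2\ge(1-\sin1)^2$. Therefore
$nG(D_n)\to0$. For $D_n\le x<D_{n+1}$, the definition of $D_{n+1}$ gives
$x^2<(n+1)h(x)$, so $x^2G(x)/h(x)\le(n+1)G(D_n)\to0$. Now apply Lemma
\ref{peak}(a).

\medskip

\textbf{(iii) implies (i).} Suppose that (iii) holds and (\ref{DA}) fails. Then
$\E\xi^2=\infty$, and in particular $G>0$. Take the coefficients (\ref{test}).
Suppressing the index $n$, write
\[
c_j=n^{1/3}b_{nj}=n^{1/3}(A_j-A_{j+n}),\qquad W^2=\sum_jc_j^2\xi_j^2,\qquad
m=\lfloor n/8\rfloor .
\]

\emph{Step 1: the weights.} The reflection $j^*=-n-j$ satisfies $c_{j^*}=-c_j$,
and $c_j>0$ on $J=\{j:j>-n/2\}$. Moreover,
\begin{equation}
c_j\ge1\ \text{ for }0\le j<m,\qquad\sum_j|c_j|^p\le12n\ \text{ for }p=1,2.
\label{c}
\end{equation}
The first bound holds because $A_j\ge2n^{-1/3}$ and $A_{j+n}\le n^{-1/3}$ for
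such $j$. For the second, use $(A_j-A_{j+n})^p\le A_j^p-A_{j+n}^p$ on $J$ and
telescope:
\[
\sum_j|c_j|^p\le2n^{p/3}\sum_{-n/2<j\le n/2}A_j^p
\le4n^{p/3}\sum_{k=1}^nk^{-p/3}\le12n .
\]
Since $\sum_j|a_j|<\infty$ and $B_n^2\ge mn^{-2/3}\to\infty$, the coefficients
are admissible by (\ref{q}). All series below converge absolutely a.s., because
$\E|\xi|<\infty$. Pairing $j$ with $j^*$, we get
\[
\frac{S_n}{V_n}=\sum_{j\in J}z_j,\qquad
z_j=\frac{c_j(\xi_j-\xi_{j^*})}{W},\qquad|z_j|\le\sqrt2<\frac\pi2 .
\]

\emph{Step 2: $Z=\sup_{j\in J}|z_j|$ tends to $0$ in probability.} By (\ref{c})
and the strong law, $W^2/n\ge n^{-1}\sum_{0\le j<m}\xi_j^2\to\infty$ a.s., while
$\E|\sum_{j\in J}c_j^2\xi_j\xi_{j^*}|\le6n(\E|\xi|)^2$. On $\{W>0\}$,
\[
\sum_{j\in J}z_j^2=1-\frac2{W^2}\sum_{j\in J}c_j^2\xi_j\xi_{j^*},
\]
so $\sum_{j\in J}z_j^2\Rightarrow1$.

Exchange $\xi_j$ and $\xi_{j^*}$ for all $j$ in a given subset of $J$. This
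preserves $W$ and the law of the innovations, and it changes the signs of the
corresponding $z_j$. So $S_n/V_n$ has the law of
$\sum_{j\in J}\varepsilon_jz_j$, where the $\varepsilon_j$ are i.i.d.\ fair
signs independent of the innovations. Integrating $\tan u\ge u+u^3/3$ on
$[0,\pi/2)$ shows that $0<\cos u\le e^{-u^2/2-u^4/12}$ for $|u|<\pi/2$.
Averaging over the signs, we obtain
\[
\E\cos\frac{S_n}{V_n}=\E\prod_{j\in J}\cos z_j
\le\E\exp\Big(-\frac12\sum_{j\in J}z_j^2-\frac{Z^4}{12}\Big)
=e^{-1/2}\,\E e^{-Z^4/12}+o(1).
\]
By (iii) the left side tends to $e^{-1/2}$. Hence $Z\Rightarrow0$.

\emph{Step 3: along a subsequence it does not.} Take $K$ and $y$ from Lemma
\ref{peak}(b), and let $n=\lfloor1/(192KG(y))\rfloor$, which tends to infinity
with $y$. By Markov's inequality and (\ref{c}),
\[
\Prob(W\ge y/2)\le\frac4{y^2}\sum_j\E\min(c_j^2\xi^2,y^2)
\le96KnG(y)\le\frac12 .
\]
For $0\le j<m$ consider the events
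\[
E_j=\Big\{|\xi_j|\ge y,\ \sum_{k\ne j}c_k^2\xi_k^2<y^2/4\Big\}.
\]
They are disjoint because $c_j\ge1$, and by independence each has probability at
least $G(y)/2$. On $E_j$ the number $u=|c_j\xi_j|$ is at least $y$, so
$|c_j\xi_{j^*}|\le u/2$ and $W\le3u/2$. Thus $|z_j|\ge1/3$ on $E_j$, and
\[
\Prob(Z\ge1/3)\ge\frac{mG(y)}2\to\frac1{3072K}>0
\]
as $y\to\infty$ through the values supplied by the lemma. This contradicts
Step 2. $\diamondsuit$

\proofof{Proposition \ref{mart}}

Write $Y_j=c_{nj}\xi_j$. Split $Y_j$ into $Y_jI(|Y_j|\le1)$ and $Y_jI(|Y_j|>1)$,
and center both parts conditionally on the past. By the estimates that open the
proof of Proposition \ref{array}, the first parts, which are orthogonal, have
summable variances, the second parts have summable $\mathbb{L}_1$ norms, and
$\sum_jY_j^2<\infty$ a.s. So $\sum_jY_j$ converges in $\mathbb{L}_1$. After
discarding sufficiently remote terms, we may assume that each row is finite.

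We now use the product of McLeish (1974). Let $M=\max_j|Y_j|$. Lemma
\ref{slow}(b) gives $\E\min(M,M^3)\to0$. Since
$M\le\delta+\delta^{-2}\min(M,M^3)$ for $0<\delta<1$, it follows that
$\E M\to0$. Put
\[
P=\prod_j\Big(1+itY_jI\Big(\sum_{k<j}Y_k^2\le2\Big)\Big).
\]
The partial products are bounded by $e^{t^2}(1+|t|M)$ and form a martingale, so
$\E P=1$. As $\log(1+iu)=iu+u^2/2+O(|u|^3)$, $M\Rightarrow0$ and
$\sum_jY_j^2\Rightarrow1$, the difference $P-\exp(it\sum_jY_j+t^2/2)$ tends to
$0$ in probability. By the bound on $P$ it does so in $\mathbb{L}_1$. Hence
$\E\exp(it\sum_jY_j)\to e^{-t^2/2}$. $\diamondsuit$

\section{Appendix}

The first lemma is classical. Part (a) is a form of Potter's bound, and part (b)
combines two items of Lemma 1 in Cs\"{o}rg\H{o} et al.\ (2003).

\begin{lemma}
\label{slow}Assume (\ref{DA}). Then\newline
(a) there is $C$ such that $h(rx)\le C\sqrt{r}\,h(x)$ for all $r\ge1$ and
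$x>0$;\newline
(b) $\E\min(|c\xi|,|c\xi|^3)=o(q(c))$ as $c\to0$.
\end{lemma}

\textbf{Proof.} (a) Choose $x_1$ with $h(2x)\le\sqrt2\,h(x)$ for $x\ge x_1$.
Iteration gives $h(rx)\le\sqrt{2r}\,h(x)$ for these $x$. By monotonicity,
$C=\sqrt2\,h(x_1)/h(0)$ works for all $x$.

(b) Let $x=1/|c|$. Since
$\min(|c\xi|,|c\xi|^3)=c^2\xi^2\int_0^1I(vx<|\xi|\le x/v)\,dv$,
\[
\frac{\E\min(|c\xi|,|c\xi|^3)}{q(c)}=\int_0^1\frac{H(x/v)-H(vx)}{h(x)}\,dv .
\]
As $x\to\infty$ the integrand tends to $0$ by (\ref{DA}), and by (a) it is at
most $Cv^{-1/2}$. Dominated convergence applies. $\diamondsuit$

\bigskip

The choice of $y$ in the second lemma is in the spirit of P\'{o}lya peaks.

\begin{lemma}
\label{peak}(a) If $x^2G(x)=o(H(x))$ as $x\to\infty$, then (\ref{DA})
holds.\newline
(b) If (\ref{DA}) fails, there are a constant $K$ and arbitrarily large $y$ such
that
\[
\E\min(c^2\xi^2,y^2)\le K(|c|+c^2)\,y^2G(y)\quad\text{for all real }c.
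\]
\end{lemma}

\textbf{Proof.} (a) For $r>1$ we have $0\le H(rx)-H(x)\le r^2x^2G(x)$.

(b) By (a) there are $K\ge2$ and arbitrarily large $x$ with
\[
\E\min(\xi^2,x^2)\le H(x)+x^2G(x)\le Kx^2G(x).
\]
The function $uG(u)$ is upper semicontinuous, and it tends to $0$ at infinity
because $\E|\xi|<\infty$. So it attains its maximum over $[x,\infty)$ at some
$y$, and then $x^2G(x)\le y^2G(y)$. For any $w>0$, treating $u\le x$ and $u>x$
separately,
\[
\E\min(\xi^2,w^2)=\int_0^w2uG(u)\,du\le Ky^2G(y)+2wyG(y).
\]
For $c\ne0$, take $w=y/|c|$ and multiply by $c^2$. $\diamondsuit$

\end{document}
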